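\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{{1\!\!\!\:1}}
\DeclareMathOperator{\axl}{axl}
\DeclareMathOperator{\anti}{anti}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the existence of minimizers for geometrically non-linear 6-parameter resultant shells with drilling rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\^{\i}rsan and Neff on the existence of global minimizers for geometrically non-linear 6-parameter elastic shells. We solve the kinematic relations for the derivatives of the position and the rotation, and we normalize the strains so that the stored energy becomes a squared $L^2$-norm. The model then reduces to one Hilbert norm and one bilinear equation. This equation gives the a priori bound and is preserved in the limit, so that no lower semicontinuity theorem for integral functionals is needed. The proof works under the original hypotheses, for arbitrary anisotropy, and hence covers isotropic, orthotropic and composite shells. It also shows that minimizing sequences are relatively compact in $H^1$.
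\end{abstract}

\smallskip
\noindent\textbf{Mathematics Subject Classification (MSC 2020):} 74K25, 74G65, 74G22, 49J45.

\section{Introduction}\label{sect1}

Thin elastic structures can rotate by large angles while their strains stay small. It is therefore natural to describe them by 2D models which combine exact kinematics with a quadratic strain energy. One such model is the 6-parameter resultant shell theory, which goes back to Reissner \cite{Reissner74} and is developed in \cite{Libai98,Eremeyev06}. Its unknowns are the position $\bs y$ of the base surface and an independent rotation field $\bs R$, which includes the drilling rotation. The kinematics is that of the Cosserat brothers \cite{Cosserat09}.

Existence of minimizers was established by Neff \cite{Neff04,Neff07} for planar Cosserat shells, and by B\^{\i}rsan and Neff for 6-parameter plates \cite{BN13} and for general curved anisotropic shells \cite[Theorem 6]{BN14}. The proof in \cite{BN14} bounds first the positions and then the rotations of a minimizing sequence. It then identifies the weak limits of the strain tensors and of the curvature tensors, and concludes by the weak lower semicontinuity of convex integral functionals. This scheme was later used for 3D Cosserat bodies \cite{NBO15}, for shells with terms of order $h^5$ \cite{GBLN20} and for non-orientable shells \cite{NSBN23}, and it has recently been extended to polyconvex Cosserat energies \cite{CGN26}. A second route is to quote a general semicontinuity theorem for integrands which depend on both the unknown and its gradient, such as that of Berkovitz \cite{Berkovitz74}. For quasiconvex micropolar energies, theorems of this kind are due to Tamba\v{c}a and Vel\v{c}i\'c \cite{TV10a,TV10b}.

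In the present work we prove the theorem of \cite{BN14} by reading the kinematic relations in the opposite direction, from the strains to the configuration. After completing a square in the energy density, the problem takes the form
\[
\text{minimize}\quad \|\bs v\|_{L^2}^2-\Lambda(\bs y,\bs R)\qquad\text{subject to}\qquad \nabla(\bs y,\bs R)=\bs R*(\bs g+B\bs v).
\]
Here $\bs v$ is a normalized strain, $\Lambda$ is the load potential and $*$ is a constant bilinear map. The initial geometry and the material law are contained in two fixed fields $\bs g\in L^2$ and $B\in L^\infty$. What remains is one estimate and one passage to the limit, and both are read off from the constraint.

The ingredients are classical, and our contribution is the reduction of the shell problem to this form. The constraint is the system of moving frame equations of Darboux and the Cosserats; see \cite{NA23} for its Maurer--Cartan formulation. Keeping $\bs v$ as a separate unknown in a state equation is the usual device in existence proofs for optimal controls \cite{Cesari83}, and strains are also the primary unknowns of intrinsic elasticity \cite{CC05}. The argument is still a direct method. It shares with \cite{Neff04,BN14} the use of Poincar\'e's inequality, of Rellich's theorem, and of products of a strongly and a weakly convergent sequence.

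Section \ref{sect2} fixes the notation for the shell. In Section \ref{sect3} we recall the strain measures and write the frame equation. Section \ref{sect4} contains the minimization problem, the theorem and its proof. In Section \ref{sect5} we treat the standard classes of materials and compare the proof with the earlier ones.

\section{Kinematics of general 6-parameter shells}\label{sect2}

We follow the notation of \cite{BN14}. Greek indices take the values $1,2$, and repeated indices are summed. The symbol $\|\cdot\|$ without subscript is the Euclidean norm of a vector, of a matrix, or of a list of these.

Let $\omega\subset\R^2$ be a bounded connected open set with Lipschitz boundary. The reference configuration consists of a parametrization $\bs y^0:\omega\to\R^3$ of the base surface $S^0$ and an initial rotation field $\bs Q^0:\omega\to SO(3)$. We put
\[
\bs a_\alpha=\partial_\alpha\bs y^0,\qquad a_{\alpha\beta}=\bs a_\alpha\cdot\bs a_\beta,\qquad a=\sqrt{\det(a_{\alpha\beta})},
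\]
so that the area element is $\mathrm dS=a\,\mathrm dx$. The tangent vectors $\bs a^\alpha$ are determined by $\bs a^\alpha\cdot\bs a_\beta=\delta^\alpha_\beta$, and $\bs n^0$ is the unit normal.

A deformed configuration is a pair $\bs z=(\bs y,\bs R)$, formed by the position $\bs y:\omega\to\R^3$ and the total rotation $\bs R:\omega\to SO(3)$. We write $H^1(\omega,SO(3))$ for the set of fields in $H^1(\omega,\R^{3\times3})$ with values in $SO(3)$ almost everywhere.

The boundary of $S^0$ is split into two disjoint parts. On $\partial S^0_d$, which has positive length, we prescribe $\bs y=\bs y^*$ and $\bs R=\bs R^*$. On $\partial S^0_f$ the shell is loaded by forces and couples. The corresponding parts of $\partial\omega$ are called $\partial\omega_d$ and $\partial\omega_f$.

\section{Strain and curvature measures}\label{sect3}

For a skew-symmetric $3\times 3$ matrix $\bs S$, the axial vector is defined by $\bs S\bs u=(\axl\bs S)\times\bs u$. The inverse of $\axl$ is denoted by $\anti$, and $\|\anti\bs k\|^2=2\|\bs k\|^2$.

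Let $\bs z=(\bs y,\bs R)\in H^1(\omega,\R^3)\times H^1(\omega,SO(3))$. Differentiating $\bs R^T\bs R=\id_3$ shows that $\bs R^T\partial_\alpha\bs R$ is skew-symmetric. We may thus define
\begin{equation}\label{gamma}
\begin{gathered}
\bs p_\alpha=\bs R^T\partial_\alpha\bs y,\qquad \bs k_\alpha=\axl(\bs R^T\partial_\alpha\bs R),\\
\bs\gamma=(\bs p_1,\bs p_2,\bs k_1,\bs k_2)\in L^2(\omega,\R^{12}).
\end{gathered}
\end{equation}
Let $\bs\gamma^0=(\bs p^0_1,\bs p^0_2,\bs k^0_1,\bs k^0_2)$ be the same field for the pair $(\bs y^0,\bs Q^0)$. The elastic strain tensor and the elastic curvature tensor of \cite{Eremeyev06,BN14} are
\begin{equation}\label{EK}
\bs E^e=\bs Q^0(\bs p_\alpha-\bs p^0_\alpha)\otimes\bs a^\alpha,\qquad
\bs K^e=\bs Q^0(\bs k_\alpha-\bs k^0_\alpha)\otimes\bs a^\alpha .
\end{equation}
Since $\|\bs p_\alpha-\bs p^0_\alpha\|=\|\bs E^e\bs a_\alpha\|$ and $\|\bs k_\alpha-\bs k^0_\alpha\|=\|\bs K^e\bs a_\alpha\|$, we have, for any value $\bs\gamma\in\R^{12}$ inserted in \eqref{EK},
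\begin{equation}\label{est}
\|\bs\gamma-\bs\gamma^0\|^2\le\|\nabla\bs y^0\|^2\,\big(\|\bs E^e\|^2+\|\bs K^e\|^2\big).
\end{equation}

Now we solve \eqref{gamma} for the derivatives $\nabla\bs z=(\partial_1\bs y,\partial_2\bs y,\partial_1\bs R,\partial_2\bs R)$. Because $\bs R^{-1}=\bs R^T$, the relations \eqref{gamma} are \emph{equivalent} to the frame equation
\begin{equation}\label{frame}
\nabla\bs z=\bs R*\bs\gamma,\qquad\text{where}\quad
\bs R*\bs\gamma:=(\bs R\bs p_1,\ \bs R\bs p_2,\ \bs R\anti\bs k_1,\ \bs R\anti\bs k_2).
\end{equation}
The map $*$ is bilinear on $\R^{3\times3}\times\R^{12}$, and for $\bs R\in SO(3)$ it satisfies
\begin{equation}\label{norm}
\|\bs R*\bs\gamma\|^2=\|\bs p_1\|^2+\|\bs p_2\|^2+2\|\bs k_1\|^2+2\|\bs k_2\|^2\le2\|\bs\gamma\|^2 .
\end{equation}

\section{Variational formulation}\label{sect4}

The strain energy density $W(\bs E^e,\bs K^e)$ is quadratic. We take this in the wide sense: $W$ is a polynomial of degree two whose coefficients are measurable functions of $x\in\omega$. Terms of lower degree are allowed. The coefficients need not be bounded, since in \cite{BN14} they may depend on the initial curvature, which is only square integrable.

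The problem is to minimize the total energy
\begin{equation}\label{I}
I(\bs y,\bs R)=\int_\omega W(\bs E^e,\bs K^e)\,a\,\mathrm dx-\Lambda(\bs y,\bs R)
\end{equation}
over the admissible set
\begin{equation}\label{A}
\mathcal A=\big\{(\bs y,\bs R)\in H^1(\omega,\R^3)\times H^1(\omega,SO(3))\ \big|\ \bs y=\bs y^*,\ \bs R=\bs R^*\text{ on }\partial\omega_d\big\},
\end{equation}
where boundary values are traces. The load potential is
\begin{equation}\label{load}
\begin{split}
\Lambda(\bs y,\bs R)={}&\int_{S^0}\bs f\cdot(\bs y-\bs y^0)\,\mathrm dS+\int_{\partial S^0_f}\bs n^*\cdot(\bs y-\bs y^0)\,\mathrm dl\\
&+\Pi_{S^0}(\bs R)+\Pi_{\partial S^0_f}(\bs R).
\end{split}
\end{equation}
Here $\bs f$ and $\bs n^*$ are the surface and boundary forces. As in \cite{BN14}, the couple potentials $\Pi_{S^0},\Pi_{\partial S^0_f}:L^2(\omega,SO(3))\to\R$ are arbitrary bounded continuous functions.

Besides the weak compactness of balls in a Hilbert space, we shall use three textbook facts about bounded Lipschitz domains \cite{Necas12}. The trace operator $H^1(\omega)\to L^2(\partial\omega)$ is bounded. The embedding $H^1(\omega)\subset L^2(\omega)$ is compact (Rellich). Finally, $\|u\|_{H^1}\le C\|\nabla u\|_{L^2}$ for all $u\in H^1(\omega)$ which vanish on a fixed part of $\partial\omega$ of positive length (Poincar\'e).

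\subsection{Main result: Existence of minimizers}

\begin{theorem}[B\^{\i}rsan and Neff {\cite[Theorem 6]{BN14}}]\label{th1}
Let the loads and the boundary data satisfy
\[
\bs f\in L^2(\omega,\R^3),\quad \bs n^*\in L^2(\partial\omega_f,\R^3),\quad
\bs y^*\in H^1(\omega,\R^3),\quad \bs R^*\in H^1(\omega,SO(3)).
\]
Let $\bs y^0\in H^1(\omega,\R^3)$ be continuous and injective, let $\bs Q^0\in H^1(\omega,SO(3))$, and suppose that
\begin{equation}\label{geom}
\nabla\bs y^0\in L^\infty(\omega,\R^{3\times2}),\qquad \det(a_{\alpha\beta})\ge a_0^2
\end{equation}
for a constant $a_0>0$. Let $W$ be quadratic and convex, with
\begin{equation}\label{coerc}
W(\bs E^e,\bs K^e)\ge C_0\big(\|\bs E^e\|^2+\|\bs K^e\|^2\big)
\end{equation}
for a constant $C_0>0$. Then $I$ attains its minimum over $\mathcal A$.
\end{theorem}

\begin{remark}\label{rem-load}
By \eqref{geom}, $\bs y^0$ is Lipschitz on $\overline\omega$. Hence $\partial\omega_d$ has positive length, and $\mathrm dS$, $\mathrm dl$ have bounded densities with respect to area on $\omega$ and length on $\partial\omega$. It follows that $\Lambda$ is the sum of a continuous affine function of $\bs y\in H^1$ and a bounded continuous function of $\bs R\in L^2(\omega,SO(3))$.
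\end{remark}

\begin{proof}[Proof of Theorem \ref{th1}]
The set $\mathcal A$ contains $(\bs y^*,\bs R^*)$. We may suppose that some admissible pair has finite energy, since otherwise every pair is a minimizer. (If $W$ has bounded coefficients, all admissible pairs have finite energy.)

\smallskip
\emph{Step 1: Completing the square.} Through \eqref{EK}, the integrand $aW$ is a polynomial in $\bs\gamma\in\R^{12}$,
\[
w(x,\bs\gamma)=\bs\gamma\cdot A\bs\gamma-2\,\bs b\cdot\bs\gamma+d,
\]
where $A=A^T$, $\bs b$ and $d$ are measurable in $x$. From \eqref{est}, \eqref{geom} and \eqref{coerc},
\[
w(x,\bs\gamma)\ge c\,\|\bs\gamma-\bs\gamma^0(x)\|^2,\qquad c=a_0C_0\,\|\nabla\bs y^0\|_{L^\infty}^{-2}>0 .
\]
Letting $\bs\gamma\to\infty$ along rays gives $A\ge c\,\id_{12}$. Thus $B:=A^{-1/2}$ is bounded, and it is measurable, being a continuous function of $A$. With $\bs g:=A^{-1}\bs b$ and $w_0:=w(\cdot,\bs g)$ we get
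\[
w(x,\bs g+B\bs v)=\|\bs v\|^2+w_0(x)\qquad\text{for all }\bs v\in\R^{12}.
\]
If $W$ is a quadratic form, then simply $\bs g=\bs\gamma^0$ and $w_0=0$. In general, $c\|\bs g-\bs\gamma^0\|^2\le w_0\le w(\cdot,\bs\gamma)$ for the field $\bs\gamma$ of a pair of finite energy, so $w_0\in L^1$ and $\bs g\in L^2$.

We call $\bs v=B^{-1}(\bs\gamma-\bs g)$ the \emph{normalized strain} of $\bs z=(\bs y,\bs R)\in\mathcal A$. By \eqref{frame}, it is the unique field with
\begin{equation}\label{state}
\nabla\bs z=\bs R*(\bs g+B\bs v),
\end{equation}
and, with the constant $I_0=\int_\omega w_0\,\mathrm dx\ge0$, the energy is
\begin{equation}\label{cost}
I(\bs z)=\|\bs v\|_{L^2}^2+I_0-\Lambda(\bs z).
\end{equation}

\emph{Step 2: The bound.} Let $C$ denote constants independent of $\bs z\in\mathcal A$. Equations \eqref{state} and \eqref{norm} give $\|\nabla\bs z\|_{L^2}\le C(1+\|\bs v\|_{L^2})$. We apply Poincar\'e's inequality to $\bs y-\bs y^*$, note that $\|\bs R\|^2=3$, and use Remark \ref{rem-load}. This yields
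\[
\|\bs z\|_{H^1}+|\Lambda(\bs z)|\le C\big(1+\|\bs v\|_{L^2}\big).
\]
In view of \eqref{cost}, the infimum $m=\inf_{\mathcal A}I$ is finite. Moreover, if $\bs z_n=(\bs y_n,\bs R_n)\in\mathcal A$ are pairs of finite energy with $I(\bs z_n)\to m$, and $\bs v_n$ are their normalized strains, then $(\bs z_n,\bs v_n)$ is bounded in the Hilbert space $H^1\times L^2$.

\smallskip
\emph{Step 3: The limit.} Pass to a subsequence with $(\bs z_n,\bs v_n)\rightharpoonup(\hat{\bs z},\hat{\bs v})$ in $H^1\times L^2$, and write $\hat{\bs z}=(\hat{\bs y},\hat{\bs R})$. By Rellich's theorem, $\bs R_n\to\hat{\bs R}$ in $L^2$. Since $\operatorname{dist}(\hat{\bs R},SO(3))\le\|\hat{\bs R}-\bs R_n\|$, we have $\hat{\bs R}\in SO(3)$ almost everywhere. The boundary conditions are preserved because the trace operator is linear and bounded. Hence $\hat{\bs z}\in\mathcal A$, and $\Lambda(\bs z_n)\to\Lambda(\hat{\bs z})$ by Remark \ref{rem-load}.

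For a scalar function $\phi\in L^\infty(\omega)$, equation \eqref{state} gives
\[
\int_\omega\phi\,\nabla\bs z_n\,\mathrm dx=\int_\omega(\phi\bs R_n)*(\bs g+B\bs v_n)\,\mathrm dx .
\]
On the right, the first factor converges strongly in $L^2$ and the second weakly in $L^2$. We may therefore let $n\to\infty$, and we find that $(\hat{\bs z},\hat{\bs v})$ satisfies \eqref{state}. So $\hat{\bs v}$ is the normalized strain of $\hat{\bs z}$. Using \eqref{cost} for $\bs z_n$ and for $\hat{\bs z}$, we conclude that
\begin{equation}\label{end}
\begin{split}
0\le\|\bs v_n-\hat{\bs v}\|_{L^2}^2&=\|\bs v_n\|_{L^2}^2-\|\hat{\bs v}\|_{L^2}^2-2\langle\bs v_n-\hat{\bs v},\hat{\bs v}\rangle_{L^2}\\
&\longrightarrow\ m-I(\hat{\bs z}).
\end{split}
\end{equation}
Thus $I(\hat{\bs z})\le m$, and $\hat{\bs z}$ is a minimizer.
\end{proof}

\begin{remark}\label{rem-strong}
The limit in \eqref{end} is zero, so $\bs v_n\to\hat{\bs v}$ strongly in $L^2$. Then \eqref{state} and the identity in \eqref{norm} give $\|\nabla\bs z_n\|_{L^2}\to\|\nabla\hat{\bs z}\|_{L^2}$, and therefore $\bs z_n\to\hat{\bs z}$ strongly in $H^1$. Thus, when $m<\infty$, every minimizing sequence has a subsequence which converges in the $H^1$-norm to a minimizer. In particular, the set of minimizers is compact in $H^1$.
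\end{remark}

\begin{remark}
The boundary condition on $\bs R$ plays no role in Step 2. The proof therefore also covers the larger admissible set of \cite{BN14} in which only $\bs y$ is prescribed on $\partial\omega_d$. It also applies when $\Pi_{\partial S^0_f}$ is a bounded continuous function of the trace of $\bs R$ in $L^2(\partial\omega_f)$, because the trace operator is compact \cite{Necas12}.
\end{remark}

\section{Applications of the theorem and discussion}\label{sect5}

The proof uses \eqref{coerc} only for tensors of the form \eqref{EK}, that is, for $\bs E^e\bs n^0=\bs K^e\bs n^0=\bs 0$. It makes no separate use of convexity. So this inequality is all that has to be checked for a given quadratic energy. We recall the resulting conditions, which are those of \cite[Section 5]{BN14}.

\subsection{Isotropic shells}

Let $\bs E^e_\parallel=(\id_3-\bs n^0\otimes\bs n^0)\bs E^e$, regarded as a linear map of the tangent plane. The isotropic density of \cite{Eremeyev06} is $W=W_{\rm plane}(\bs E^e)+W_{\rm curv}(\bs K^e)$, with
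\begin{align*}
2W_{\rm plane}={}&(\alpha_2+\alpha_3)\,\|\mathrm{dev}_2\,\mathrm{sym}\,\bs E^e_\parallel\|^2+(\alpha_3-\alpha_2)\,\|\mathrm{skew}\,\bs E^e_\parallel\|^2\\
&+\tfrac12(2\alpha_1+\alpha_2+\alpha_3)\,(\tr\bs E^e_\parallel)^2+\alpha_4\,\|\bs E^{e,T}\bs n^0\|^2 ,
\end{align*}
where $\mathrm{dev}_2$ is the trace-free part. The term $W_{\rm curv}$ has the same form, with constants $\beta_k$ in place of $\alpha_k$. The four terms belong to an orthogonal decomposition of $\bs E^e$. Hence Theorem \ref{th1} applies if
\[
2\alpha_1+\alpha_2+\alpha_3>0,\qquad \alpha_3>|\alpha_2|,\qquad \alpha_4>0,
\]
and the same inequalities hold for the $\beta_k$.

\subsection{Orthotropic and composite layered shells}

Choose a measurable orthonormal frame $\bs t_1,\bs t_2,\bs t_3=\bs n^0$, and collect the components $\bs t_i\cdot\bs E^e\bs t_\alpha$ and $\bs t_i\cdot\bs K^e\bs t_\alpha$ in a vector $X\in\R^{12}$. Then $\|X\|^2=\|\bs E^e\|^2+\|\bs K^e\|^2$. Both classes of shells have densities $2W=X\cdot\mathbb CX$ with a symmetric block diagonal matrix $\mathbb C$. For orthotropic shells \cite{Eremeyev06} the blocks have sizes $4,4,2,2$. For layered shells \cite{CKSW11} stretching and bending are coupled, and the sizes are $8,2,2$. In either case Theorem \ref{th1} applies if the blocks are positive definite, uniformly in $x$.

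\subsection{Comparison with the earlier proofs}

We list the parts of the proof in \cite{BN14} which are no longer needed.
\begin{enumerate}
\item There, coercivity is obtained from matrix representations involving $(\nabla\bs y^0\,|\,\bs n^0)^{-1}$ and an eigenvalue bound for the inverse metric. A chain of estimates for $\bs y$ and a separate estimate for $\bs R$ follow. Here the pointwise inequality \eqref{est} makes $B$ bounded, and \eqref{state} then bounds both fields at once.
\item There, subsequences are extracted four times, and the limits of $\bs R_n^T\partial_\alpha\bs y_n$ and $\bs R_n^T\partial_\alpha\bs R_n$ are identified one after the other and transferred to $\bs E^e_n$ and $\bs K^e_n$. Here one subsequence is extracted and the limit is taken in one equation. The tensors $\bs E^e$ and $\bs K^e$ do not appear after Step 1.
\item There, the conclusion rests on the weak lower semicontinuity of convex integrals. Here it is the expansion of a square in \eqref{end}, which also gives the strong convergence in Remark \ref{rem-strong}.
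\end{enumerate}
The route through a general semicontinuity theorem, as in \cite{Berkovitz74}, still requires the a priori bound and the closedness of $\mathcal A$. It replaces only the last paragraph of our proof, and does so by a much harder result. The one tool which we have added is the square root of a positive definite matrix.

Like the theorem itself, the argument is tied to quadratic energies satisfying \eqref{coerc}. It does not address the degenerate case $\alpha_3=\alpha_2$ of zero drilling stiffness, for which we refer to \cite{Neff07}.

\end{document}
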